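# Dirichlet and Neumann eigenvalues in non-positive curvature: Pólya's inequality holds, the Levine–Weinberger inequality fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare Dirichlet and Neumann eigenvalues of the Laplacian on bounded domains in Cartan–Hadamard manifolds. In every dimension, we prove that the second Neumann eigenvalue is smaller than the first Dirichlet eigenvalue. In every dimension $d\ge4$, we show that neither the index nor the constant in this inequality can be improved, even for geodesically convex domains. More precisely, for any $N$ we construct a convex domain whose $(k+2)$-th Neumann eigenvalue exceeds its $k$-th Dirichlet eigenvalue for all $k\le N$. Thus the theorem of Levine and Weinberger does not extend to non-positive curvature.

## 1. Introduction

This paper determines whether two classical comparisons between Neumann eigenvalues $\mu_k$ and Dirichlet eigenvalues $\lambda_k$ remain true on Cartan–Hadamard manifolds. These are the complete, simply connected Riemannian manifolds of non-positive sectional curvature. The first comparison is Pólya's inequality $\mu_2<\lambda_1$ [P52], which holds for bounded Euclidean domains. The second is the inequality $\mu_{k+d}\le\lambda_k$ of Levine and Weinberger [LW86] for bounded convex domains in $\mathbb R^d$.

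Some restriction on the geometry is needed, because Pólya's inequality fails for spherical caps larger than a hemisphere. On the other hand, Mazzeo [M91] proved that $\mu_{k+1}\le\lambda_k$ in symmetric spaces of non-compact type, which suggests non-positive curvature as a natural hypothesis. His proof uses an analogue of plane waves, while Levine and Weinberger differentiate an eigenfunction along translations. Neither tool is available on a general Cartan–Hadamard manifold, and to our knowledge both questions have remained open there.

We show that Pólya's inequality always holds. We also show that, for $d\ge4$, convexity does not allow even an index shift of two, at any index $k$.

### 1.1. Main results

Let $M$ be a Cartan–Hadamard manifold of dimension $d\ge2$, and let $\Omega\subset M$ be a bounded, connected Lipschitz domain. The form $\int_\Omega|\nabla u|^2$ defines the Dirichlet Laplacian on $H^1_0(\Omega)$ and the Neumann Laplacian on $H^1(\Omega)$. We list their eigenvalues with multiplicities as
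$$0<\lambda_1(\Omega)<\lambda_2(\Omega)\le\dots,\qquad 0=\mu_1(\Omega)<\mu_2(\Omega)\le\dots$$

**Theorem 1.1.** *For every bounded Lipschitz domain $\Omega$ in a Cartan–Hadamard manifold of dimension $d\ge2$,*
$$\mu_2(\Omega)<\lambda_1(\Omega).$$

No lower curvature bound and no symmetry is assumed. By Pleijel's argument [Pl56], it follows that no nodal domain of a second Neumann eigenfunction is compactly contained in $\Omega$. Indeed, such a nodal domain $\Omega'$ would give $\mu_2(\Omega)=\lambda_1(\Omega')\ge\lambda_1(\Omega)$.

**Theorem 1.2.** *Let $d\ge4$, $N\in\mathbb N$ and $\delta\in(0,1)$. There exist a smooth $d$-dimensional Cartan–Hadamard manifold and a bounded, geodesically convex domain $\Omega$ in it such that*
$$\mu_{k+2}(\Omega)>\lambda_k(\Omega)\qquad\text{and}\qquad \mu_{k+1}(\Omega)>(1-\delta)\lambda_k(\Omega),\qquad k=1,\dots,N.$$

For $d\ge4$, the two theorems settle the comparison with the first Dirichlet eigenvalue. The least possible number of Neumann eigenvalues in $[0,\lambda_1]$ is two, and the supremum of $\mu_2/\lambda_1$ equals one and is not attained. Both statements hold among all domains and among convex domains. We do not decide whether $\mu_{k+1}\le\lambda_k$ holds for $k\ge2$ on all Cartan–Hadamard manifolds, nor whether Theorem 1.2 extends to $d=2,3$.

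For Theorem 1.1, we enlarge the span of the Dirichlet ground state by one component of a map $M\to\mathbb S^d$. The centre and scale of this map are chosen so that all mixed terms vanish.

For Theorem 1.2, we surround a product $D$ of two Euclidean convex domains by a thin, strongly curved layer. This layer has a very large volume and also a large spectral gap. A function of bounded energy is therefore almost constant on it, so the Neumann problem behaves like the Dirichlet problem on $D$ with one additional zero eigenvalue.

### 1.2. Overview of the literature

In Euclidean space, Payne [P55] obtained the index shift two for smooth convex planar domains, and [LW86] extends this to all dimensions. The shift one was proved by Aviles [A86] for mean convex domains and by Friedlander [F91] without a curvature condition on the boundary. Filonov [F05] gave a short proof of the strict inequality. Rohleder [R23] obtained the shift two for simply connected planar domains.

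On manifolds, besides [M91], we mention the work of Ashbaugh and Levine [AL97] on spherical domains. Hua, Münch and Zhang [HMZ24] compare low Neumann eigenvalues with $\lambda_1$ on surfaces satisfying a curvature condition.

Our proofs use several known ideas. Adding trial functions with vanishing mixed terms to Dirichlet eigenfunctions is the scheme of [LW86, F05]. Balancing a vector-valued trial function goes back to Weinberger [W56] and Hersch [H70]; here the balancing is with respect to the boundary flux of the ground state. Finally, products of trees and of hyperbolic planes are known to contain large, well-connected sets [BST12, HMT22]. Step 4 in Section 4 uses the same geometric mechanism.

### Structure of the paper

Section 2 collects comparison facts and three lemmas. Theorems 1.1 and 1.2 are proved in Sections 3 and 4. Section 5 identifies the limiting Neumann spectrum of our examples and evaluates it for a product of two disks. Appendix A recalls the convergence of Robin eigenvalues to Dirichlet eigenvalues.

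## 2. Preliminaries

Functions are real-valued unless stated otherwise.

### 2.1. Cartan–Hadamard manifolds

We use the following standard facts about a Cartan–Hadamard manifold $M$ of dimension $d$; see [BH99, Pe16].

1. For each $y\in M$, the map $\exp_y^{-1}\colon M\to T_yM$ is a $1$-Lipschitz diffeomorphism.
2. For $r=\operatorname{dist}(y,\cdot)$, the function $r^2$ is smooth and convex, and $\Delta r\ge(d-1)/r$ away from $y$.
3. The distance to a closed convex set is a convex function, and the nearest-point projection onto such a set is $1$-Lipschitz.

Products of Cartan–Hadamard manifolds are Cartan–Hadamard. Bounded open convex sets have Lipschitz boundary.

### 2.2. The flux of the ground state

Put $\lambda=\lambda_1(\Omega)$, and let $v>0$ be the corresponding eigenfunction with $\int_\Omega v=1$. On $H^1(\Omega)$ define
$$\mathfrak q[u,w]:=\int_\Omega\big(\langle\nabla u,\nabla w\rangle-\lambda uw\big),\qquad \mathfrak q[u]:=\mathfrak q[u,u].$$

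**Lemma 2.1.** *There is a probability measure $\sigma$ on $\overline\Omega$ such that*
$$\mathfrak q[v,f]=-\lambda\int f\,d\sigma$$
*for all Lipschitz functions $f$ on $\overline\Omega$.*

*Proof.* Let $f\ge0$, and put $\chi_\eta=\min\{v/\eta,1\}$ for $\eta>0$. Testing the equation for $v$ with $f\chi_\eta\in H^1_0(\Omega)$ gives
$$\lambda\int_\Omega vf\chi_\eta-\int_\Omega\chi_\eta\langle\nabla v,\nabla f\rangle=\frac1\eta\int_{\{v<\eta\}}f|\nabla v|^2\ge0 .$$
Letting $\eta\to0$, we see that $f\mapsto-\mathfrak q[v,f]/\lambda$ is a positive functional. Its value at $f=1$ is $1$. Hence it extends to $C(\overline\Omega)$, and the Riesz representation theorem applies. ∎

### 2.3. Two weighted inequalities

**Lemma 2.2.** *Let $T\ge2$, and let $\rho(t)=e^t$ or $\rho(t)=te^t$. For $w\in C^1([0,T])$ put $\overline w=\int_{T-1}^Tw$. Then, with an absolute constant $C$,*
$$\rho(0)|w(0)-\overline w|^2+\int_0^T\rho\,|w-\overline w|^2\le C\int_0^T\rho\,|w'|^2 .$$

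*Proof.* Put $z=w-w(T)$. Since $\rho'\ge\rho$, integration by parts gives
$$\rho(0)z(0)^2+\int_0^T\rho z^2\le-2\int_0^T\rho zz'\le\frac12\int_0^T\rho z^2+2\int_0^T\rho|w'|^2 .$$
This is the claim with $w(T)$ in place of $\overline w$. To change the constant, use
$$|w(T)-\overline w|^2\le\frac1{\rho(T-1)}\int_0^T\rho|w'|^2,\qquad \rho(0)+\int_0^T\rho\le\rho(T)\le2e\,\rho(T-1).\qquad∎$$

**Lemma 2.3.** *Let $B\subset\mathbb R^{m+1}$, $m\ge1$, be a smooth convex domain of diameter at most $1$. Let $p\in\partial B$, $K\ge1$ and $\omega(x)=e^{-K|x-p|^2}$. There is a constant $C$, depending only on $B$, such that*
$$\int_B\omega\le CK^{-1/2}\int_{\partial B}\omega \tag{2.1}$$
*and, for all $w\in H^1(B)$ with $\int_B\omega w=0$,*
$$K\int_B\omega w^2+\int_{\partial B}\omega w^2\le C\int_B\omega|\nabla w|^2. \tag{2.2}$$

*Proof.* We have $\int_B\omega\le(\pi/K)^{(m+1)/2}$. The part of $\partial B$ within distance $K^{-1/2}$ of $p$ has area at least $C^{-1}K^{-m/2}$, and $\omega\ge e^{-1}$ there. This proves (2.1).

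Since $B$ is convex and $\nabla^2(-\log\omega)=2KI$, the Brascamp–Lieb inequality [BL76] gives
$$\int_B\omega w^2\le\frac1{2K}\int_B\omega|\nabla w|^2 .$$
Choose a smooth vector field $Y$ on $\overline B$ that equals the outer unit normal on $\partial B$. As $|\nabla\omega|\le2K\omega$,
$$\int_{\partial B}\omega w^2=\int_B\operatorname{div}(\omega w^2Y)\le C\int_B\omega\big(Kw^2+|\nabla w|^2\big).$$
The last two inequalities imply (2.2). ∎

## 3. Proof of Theorem 1.1

We use $\lambda$, $v$, $\mathfrak q$ and $\sigma$ from Section 2.2, and put $a_0=\sqrt{\lambda/d}$.

*Step 1: a family of maps into the sphere.* Define $\Psi\colon\mathbb R^d\to\mathbb S^d\subset\mathbb R^{d+1}$ by
$$\Psi(\xi)=\Big(\cos|\xi|,\ \frac{\sin|\xi|}{|\xi|}\,\xi\Big)\quad\text{for }|\xi|\le\pi,\qquad \Psi(\xi)=(-1,0)\quad\text{for }|\xi|\ge\pi .$$
This map is $1$-Lipschitz. For $a>0$ and $y\in M$, identify $T_yM$ isometrically with $\mathbb R^d$ and set
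$$(U_0,U_1,\dots,U_d)(x):=\Psi\big(a\exp_y^{-1}x\big).$$
This is an $a$-Lipschitz map from a $d$-dimensional manifold into the unit sphere. Hence $\sum_j|\nabla U_j|^2\le da^2$ almost everywhere, and $\sum_jU_j^2=1$. Consequently,
$$\sum_{j=0}^d\mathfrak q[U_j]\le(da^2-\lambda)|\Omega|<0\qquad\text{for }a<a_0. \tag{3.1}$$

*Step 2: a sign at the critical scale.* Put
$$\Phi(a,y):=\int U_0\,d\sigma=\int\cos\big(\min\{a\operatorname{dist}(x,y),\pi\}\big)\,d\sigma(x).$$
We claim that
$$\Phi(a_0,y)<0\qquad\text{for all }y\in M. \tag{3.2}$$
Let $a=a_0$, $r=\operatorname{dist}(y,\cdot)$ and $\vartheta=a_0r$. The function $U_0$ is of class $C^{1,1}$. Where $0<\vartheta<\pi$, Laplacian comparison and $\sin\vartheta>\vartheta\cos\vartheta$ give
$$\Delta U_0=-a_0^2\cos\vartheta-a_0\sin\vartheta\,\Delta r\le-a_0^2\Big(\cos\vartheta+(d-1)\frac{\sin\vartheta}{\vartheta}\Big)<-\lambda U_0 .$$
Where $\vartheta>\pi$, we have $\Delta U_0+\lambda U_0=-\lambda$. Since $v\in H_0^1(\Omega)$ is positive, Lemma 2.1 yields
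$$\lambda\Phi(a_0,y)=-\mathfrak q[v,U_0]=\int_\Omega v\,(\Delta U_0+\lambda U_0)<0 .$$

*Step 3: choice of the centre and the scale.* We have $\Phi(a,y)\ge-1$, with equality if $\operatorname{dist}(y,\Omega)\ge\pi/a$. Thus the maximum
$$\Phi^*(a):=\max_{y\in M}\Phi(a,y)$$
is attained. The bound $|\partial_a\Phi|\le\pi/a$ shows that $\Phi^*$ is continuous on $(0,\infty)$.

Taking $y\in\Omega$, we get $\Phi^*(a)>0$ when $a\operatorname{diam}\Omega<\pi/2$. By (3.2), $\Phi^*(a_0)<0$. We can therefore fix $a\in(0,a_0)$ and $y\in M$ such that
$$\Phi(a,y)=\Phi^*(a)=0 .$$

The integrand defining $\Phi$ is continuously differentiable in $y$. Since
$$\nabla_y\operatorname{dist}(x,y)=-\frac{\exp_y^{-1}x}{\operatorname{dist}(x,y)},$$
its gradient is $a\,(U_1,\dots,U_d)(x)$. The gradient of $\Phi(a,\cdot)$ vanishes at the maximum point $y$. Together with $\Phi(a,y)=0$, this gives
$$\mathfrak q[v,U_j]=-\lambda\int U_j\,d\sigma=0,\qquad j=0,\dots,d. \tag{3.3}$$

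*Step 4: conclusion.* By (3.1), some component $u=U_j$ has $\mathfrak q[u]<0$. The function $w=u-(\int_\Omega u)\,v$ has mean zero. By (3.3) and $\mathfrak q[v]=0$, it satisfies $\mathfrak q[w]=\mathfrak q[u]<0$. In particular $w\neq0$, and
$$\mu_2(\Omega)\le\frac{\int_\Omega|\nabla w|^2}{\int_\Omega w^2}<\lambda .\qquad∎$$

## 4. Proof of Theorem 1.2

For $i=1,2$, let $B_i\subset\mathbb R^{m_i+1}$ be a smooth convex domain of diameter at most $1$, where $m_i\ge1$ and $m_1+m_2+2=d$. Put $D=B_1\times B_2$. For large $K$ we construct a convex domain $\Omega_K$ in a Cartan–Hadamard manifold. It will contain an isometric copy of $D$ and satisfy
$$\liminf_{K\to\infty}\mu_{k+1}(\Omega_K)\ge\lambda_k(D)\qquad\text{for all }k\in\mathbb N. \tag{4.1}$$
The factors $B_i$ are specified in the last step.

Throughout, $\varepsilon=e^{-K}$. The constants implicit in $\lesssim$ and $\asymp$ may depend on $D$, but not on $K$ or on the functions being estimated.

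*Step 1: the manifold.* Mollifying $\min\{1,2-y\}$ gives a smooth, concave, non-increasing function $\chi$ with $\chi(y)=1$ for $y\le\frac12$ and $\chi(y)=2-y$ for $y\ge\frac32$.

Fix $i$ and omit it from the notation. Let $\varrho$ be the Euclidean distance to $B$. On $X=\{\varrho<2m\varepsilon\}$ consider the smooth metric
$$e^{2\phi}|dx|^2,\qquad \phi=-\log\chi\Big(\frac{\varrho}{m\varepsilon}\Big).$$
The function $\phi$ is convex in the Euclidean sense, because $\varrho$ is convex and $-\log\chi$ is convex and non-decreasing. For Euclidean orthonormal vectors $e_1,e_2$, the sectional curvature of their span is
$$e^{-2\phi}\big(-\partial_1^2\phi-\partial_2^2\phi+(\partial_1\phi)^2+(\partial_2\phi)^2-|\nabla\phi|^2\big)\le0 .$$
The Riemannian distance to $B$ is
$$r=m\varepsilon\int_0^{\varrho/(m\varepsilon)}\frac{dy}{\chi(y)},\qquad\text{so that}\qquad \frac r\varepsilon=m\phi+O(1).$$
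It tends to infinity at $\partial X$, so $X$ is complete. As $X$ is also simply connected, it is a Cartan–Hadamard manifold.

The metric dominates the Euclidean metric and agrees with it on $\overline B$. Hence $\overline B$ is geodesically convex, and distances between its points are Euclidean. In normal coordinates $(\theta,r)\in\partial B\times(0,\infty)$ on $X\setminus\overline B$, the volume element satisfies
$$dV\asymp e^{m\phi}\,dr\,d\theta\asymp e^{r/\varepsilon}\,dr\,d\theta. \tag{4.2}$$
Our manifold is $M=X_1\times X_2$.

*Step 2: the domain.* Fix $p_i\in\partial B_i$, and define convex functions on $X_i$ by
$$\beta_i(x)=\varepsilon^{-1}\operatorname{dist}(x,B_i)+K\operatorname{dist}(x,p_i)^2 .$$
The set
$$\Omega=\Omega_K:=\{(x_1,x_2)\in M:\ \beta_1(x_1)+\beta_2(x_2)<4K\}$$
is open, bounded and geodesically convex, and it contains $\overline D$. On $\overline D$ put
$$s=4K-K|x_1-p_1|^2-K|x_2-p_2|^2,\qquad \omega_i=e^{-K|x_i-p_i|^2}.$$
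Then
$$2K\le s\le4K,\qquad|\nabla_{x_i}s|\le2K,\qquad e^s=e^{4K}\omega_1\omega_2. \tag{4.3}$$

Along each normal ray in $X_i\setminus\overline B_i$, we replace $r_i$ by the coordinate
$$t_i=\beta_i(\theta_i,r_i)-\beta_i(\theta_i,0).$$
For $r_i\le1$ we have $|\partial t_i/\partial r_i-\varepsilon^{-1}|\le4K$, and in $\Omega$ we have $r_i<4K\varepsilon$. Thus, for large $K$,
$$\frac{\partial t_i}{\partial r_i}\asymp\varepsilon^{-1},\qquad\Big|t_i-\frac{r_i}\varepsilon\Big|\le1\qquad\text{in }\Omega. \tag{4.4}$$

Introduce the two faces of $D$ and their common edge:
$$\Gamma_1=\partial B_1\times B_2,\qquad\Gamma_2=B_1\times\partial B_2,\qquad\Sigma=\partial B_1\times\partial B_2 .$$
Up to a null set, $\Omega\setminus D$ is the disjoint union of
$$\begin{aligned}
F_1&=\{(\theta_1,x_2)\in\Gamma_1,\ 0<t_1<s\},\\
F_2&=\{(x_1,\theta_2)\in\Gamma_2,\ 0<t_2<s\},\\
F_0&=\{(\theta_1,\theta_2)\in\Sigma,\ (t_1,t_2)\in T_s\},\qquad T_s:=\{t_1,t_2>0,\ t_1+t_2<s\}.
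\end{aligned}$$
Here $s$ is evaluated at the base point. By (4.2) and (4.4),
$$dV\asymp\varepsilon e^{t_1}dt_1\,d\theta_1\,dx_2\ \text{ on }F_1,\qquad dV\asymp\varepsilon^2e^{t_1+t_2}dt\,d\theta_1\,d\theta_2\ \text{ on }F_0. \tag{4.5}$$

Let $u\in C^1(\overline\Omega)$, and put $\mathcal E=\int_{\Omega\setminus D}|\nabla u|^2$. Keeping only the normal and the flat components of the gradient, we obtain
$$\int_{\Gamma_1}\int_0^se^{t_1}\big(\varepsilon^{-1}|\partial_{t_1}u|^2+\varepsilon|\nabla_{x_2}u|^2\big)\,dt_1\lesssim\mathcal E, \tag{4.6}$$
$$\int_\Sigma I\lesssim\mathcal E,\qquad\text{where }\ I:=\int_{T_s}e^{t_1+t_2}|\nabla_tu|^2\,dt. \tag{4.7}$$
Every statement about $F_1$ has a counterpart for $F_2$, which we use without writing it out.

In Steps 3–5 we find a constant $c=c(u)$ such that
$$\int_{\Omega\setminus D}|u-c|^2+\int_{\partial D}|u-c|^2\lesssim K^{-1/2}\,\mathcal E. \tag{4.8}$$
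For $S\in\{\Gamma_1,\Gamma_2,\Sigma\}$ we write $\|w\|_S^2=\varepsilon\int_Se^sw^2$, where the integral is taken with respect to Euclidean surface measure.

*Step 3: the layers over the faces.* On $\overline{\Gamma_1}$ define
$$b_1(\theta_1,x_2)=\int_{s-1}^su(\theta_1,t_1,x_2)\,dt_1,$$
and define $b_2$ on $\overline{\Gamma_2}$ in the same way. Apply Lemma 2.2 with $\rho=e^t$ on each fibre. By (4.5), (4.6) and $\varepsilon e^s\ge1$, every constant $c$ satisfies
$$\int_{F_1}|u-c|^2+\int_{\Gamma_1}|u-c|^2\lesssim\varepsilon\mathcal E+\|b_1-c\|^2_{\Gamma_1}. \tag{4.9}$$

Differentiating $b_1$ and using (4.3), we get
$$|\nabla_{x_2}b_1|^2\lesssim\int_{s-1}^s\big(|\nabla_{x_2}u|^2+K^2|\partial_{t_1}u|^2\big)\,dt_1 .$$
Since $\varepsilon K\le1$, (4.6) yields $\|\nabla_{x_2}b_1\|_{\Gamma_1}^2\lesssim\mathcal E$.

Let $g_1(\theta_1)$ be the mean of $b_1(\theta_1,\cdot)$ over $B_2$ with weight $\omega_2$, and define $g_2(\theta_2)$ symmetrically. Applying (2.2) for each $\theta_1$ and integrating gives
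$$\|b_1-g_1\|^2_{\Gamma_1}\lesssim K^{-1}\mathcal E,\qquad\|b_1-g_1\|_\Sigma^2\lesssim\mathcal E. \tag{4.10}$$

*Step 4: the layer over the edge.* Fix a point of $\Sigma$. Parametrize $T_s$ by
$$t=\big(h(1-\alpha),h\alpha\big),\qquad 0<h<s,\quad 0<\alpha<1 .$$
Then $e^{t_1+t_2}dt=he^h\,dh\,d\alpha$. The weight does not depend on $\alpha$, and this lets us compare the two faces. Put
$$b(\alpha)=\int_{s-1}^su\big(h(1-\alpha),h\alpha\big)\,dh .$$
By continuity of $u$, we have $b(0)=b_1$ and $b(1)=b_2$ at the chosen point of $\Sigma$. The Cauchy–Schwarz inequality gives
$$|b'(\alpha)|^2\le2s\int_{s-1}^sh\,|\nabla_tu|^2\,dh,$$
and therefore
$$\sup_{0\le\alpha\le1}|b(\alpha)-b_1|^2\lesssim Ke^{-s}I. \tag{4.11}$$
Taking $\alpha=1$ and using (4.7), we find
$$\|b_1-b_2\|_\Sigma^2\lesssim\varepsilon K\,\mathcal E. \tag{4.12}$$

Next apply Lemma 2.2 with $\rho=he^h$ for each $\alpha$, noting that $|\partial_hu|\le|\nabla_tu|$. The total weight of $T_s$ is at most $se^s$. Together with (4.11), this gives, for every constant $c$,
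$$\int_{T_s}e^{t_1+t_2}|u-c|^2\,dt\lesssim I+se^s\sup_\alpha|b(\alpha)-c|^2\lesssim K^2I+Ke^s|b_1-c|^2 .$$
By (4.5) and (4.7), integration over $\Sigma$ yields
$$\int_{F_0}|u-c|^2\lesssim\varepsilon^2K^2\mathcal E+\varepsilon K\|b_1-c\|_\Sigma^2. \tag{4.13}$$

*Step 5: choice of the constant.* From (4.10) and (4.12) we get $\|g_1-g_2\|_\Sigma^2\lesssim\mathcal E$. Let $c$ be the mean of $g_2$ over $\partial B_2$ with weight $\omega_2$.

The weight on $\Sigma$ is a product by (4.3), and $g_i$ depends only on $\theta_i$. Hence $g_1-c$ and $g_2-c$ are orthogonal, so
$$\|g_1-c\|_\Sigma^2+\|g_2-c\|_\Sigma^2=\|g_1-g_2\|_\Sigma^2\lesssim\mathcal E .$$
By (2.1),
$$\|g_1-c\|_{\Gamma_1}^2=\frac{\int_{B_2}\omega_2}{\int_{\partial B_2}\omega_2}\,\|g_1-c\|_\Sigma^2\lesssim K^{-1/2}\mathcal E,$$
and the same bound holds for $g_2$ on $\Gamma_2$. Combining these estimates with (4.10), we obtain
$$\|b_i-c\|_{\Gamma_i}^2\lesssim K^{-1/2}\mathcal E,\qquad\|b_i-c\|^2_\Sigma\lesssim\mathcal E,\qquad i=1,2 .$$
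Inserting them into (4.9) and (4.13), and recalling that $\varepsilon=e^{-K}$, proves (4.8).

*Step 6: the lower bound for Neumann eigenvalues.* We may replace $c$ in (4.8) by the constant $L(u)$ that minimizes the left-hand side. This constant is the mean of $u$ with respect to the sum of the volume measure on $\Omega\setminus D$ and the surface measure on $\partial D$. Thus $L$ is a bounded linear functional on $H^1(\Omega)$, and (4.8) extends to $H^1(\Omega)$ by density.

Consequently, there is $\gamma\asymp K^{1/2}$ such that every $u\in H^1(\Omega)$ with $L(u)=0$ satisfies
$$\int_\Omega|\nabla u|^2\ge\int_D|\nabla u|^2+\gamma\int_{\partial D}u^2+\gamma\int_{\Omega\setminus D}u^2 .$$
The first two terms on the right form the Robin energy on $D$. Denote its eigenvalues by $\lambda_k^\gamma(D)$.

Impose the $k$ linear conditions that $L(u)=0$ and that $u|_D$ is orthogonal to the first $k-1$ Robin eigenfunctions. The max-min principle then gives
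$$\mu_{k+1}(\Omega_K)\ge\min\{\lambda_k^\gamma(D),\gamma\}.$$
Now (4.1) follows from Lemma A.1.

*Step 7: choice of the factors.* The first $N+1$ Dirichlet eigenvalues of a sufficiently elongated rectangle are distinct. Choose a smooth convex domain $B_1\subset\mathbb R^2$ between such a rectangle and a slight dilation of it. By domain monotonicity, its first $N+1$ eigenvalues are also distinct. Rescale $B_1$ to have diameter at most $1$.

Let $B_2\subset\mathbb R^{d-2}$ be a ball of diameter at most $1$, so small that
$$\lambda_2(B_2)-\lambda_1(B_2)>\lambda_{N+1}(B_1).$$
This is an admissible factor because $d\ge4$. Separation of variables gives $\lambda_k(D)=\lambda_k(B_1)+\lambda_1(B_2)$ for $k\le N+1$. Hence
$$\lambda_1(D)<\dots<\lambda_{N+1}(D).$$

Since $D\subset\Omega_K$, we have $\lambda_k(\Omega_K)\le\lambda_k(D)$. By (4.1), for all large $K$ and all $k\le N$,
$$\mu_{k+2}(\Omega_K)>\lambda_k(D)\ge\lambda_k(\Omega_K),\qquad\mu_{k+1}(\Omega_K)>(1-\delta)\lambda_k(D)\ge(1-\delta)\lambda_k(\Omega_K).\qquad∎$$

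## 5. The case of two disks

We first note that (4.1) identifies the limit exactly, for any choice of the factors. Let $P$ be the nearest-point projection of $M$ onto $\overline D$, and choose $\xi\in\mathbb R^d$ with $|\xi|^2=\lambda_k(D)$. The complex-valued function $u=e^{i\xi\cdot P}$ satisfies $|\nabla u|\le|\xi||u|$ in $\Omega_K$ and $-\Delta u=|\xi|^2u$ in $D$.

As in [F05], adjoin $u$ to the first $k$ Dirichlet eigenfunctions of $D$, extended by zero. In the form $\int_{\Omega_K}(|\nabla w|^2-|\xi|^2|w|^2)$, the mixed terms between $u$ and these eigenfunctions vanish. The form is therefore non-positive on a space of dimension $k+1$. Thus $\mu_{k+1}(\Omega_K)\le\lambda_k(D)$, and
$$\lim_{K\to\infty}\mu_{k+1}(\Omega_K)=\lambda_k(D),\qquad k\in\mathbb N .$$
Theorem 1.1 gives $\mu_2(\Omega_K)<\lambda_1(\Omega_K)\le\lambda_1(D)$, so also $\lambda_1(\Omega_K)\to\lambda_1(D)$.

Now let $d=4$, and let $B_1$ and $B_2$ be equal disks. Write $j_{n,1}$ for the first positive zero of the Bessel function $J_n$. Then
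$$\frac{\mu_2(\Omega_K)}{\lambda_1(\Omega_K)}\to1,\qquad\frac{\mu_3(\Omega_K)}{\lambda_1(\Omega_K)}\to\frac{j_{0,1}^2+j_{1,1}^2}{2j_{0,1}^2}\approx1.77 .$$
By contrast, every bounded convex domain in $\mathbb R^4$ satisfies $\mu_5\le\lambda_1$.

Finally, (4.3) and (4.5) give $|\Omega_K|\gtrsim e^K$, while $\mu_2(\Omega_K)$ has a positive limit. Hence no bound of the form $\mu_2\le C_d|\Omega|^{-2/d}$ holds in this setting. The Euclidean derivation of Pólya's inequality from the Szegő–Weinberger and Faber–Krahn inequalities therefore cannot yield Theorem 1.1.

## Appendix A. The Dirichlet limit of Robin eigenvalues

The following fact is standard; we include its proof for completeness.

**Lemma A.1.** *Let $D\subset\mathbb R^d$ be a bounded Lipschitz domain. Let $\lambda_k^\gamma(D)$ be the eigenvalues of the form $\int_D|\nabla u|^2+\gamma\int_{\partial D}u^2$ on $H^1(D)$. Then $\lambda_k^\gamma(D)\to\lambda_k(D)$ as $\gamma\to\infty$.*

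*Proof.* By the min-max principle, $\lambda_k^\gamma(D)$ is non-decreasing in $\gamma$ and has a limit $\Lambda\le\lambda_k(D)$. The first $k$ orthonormal Robin eigenfunctions are bounded in $H^1(D)$, and their traces tend to zero in $L^2(\partial D)$.

Along a subsequence they converge, weakly in $H^1(D)$ and strongly in $L^2(D)$, to an orthonormal family in $H^1_0(D)$. By weak lower semicontinuity, the Rayleigh quotient on the span of this family is at most $\Lambda$. Hence $\lambda_k(D)\le\Lambda$. ∎
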